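\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\const}{\operatorname{const.}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Lott's Collapsing Theorem]{A Short Proof of Lott's Collapsing Theorem
for Dirac-Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott showed that on a Riemannian affine fiber bundle, the spectrum of a
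geometric Dirac-type operator agrees with that of a first-order operator on
the base, up to a level governed by the diameter of the fibers. We give a
short and elementary proof. The necessary spectral gap comes from one
observation: each positive Laplace eigenvalue of a nilmanifold has an
eigenfunction which is sent to its negative by a short right translation.
We also recover Lott's theorems on general collapse to a smooth limit and on
equivariant affine fiber bundles, the latter with a smaller error term.
\end{abstract}
\maketitle

\section{Introduction} \label{sect1}

In \cite{Lott1}, Lott described the spectrum of a geometric Dirac-type
operator on a manifold which collapses with bounded curvature. The basic
result is \cite[Theorem 1]{Lott1}, which concerns fiber bundles with infranil
fibers. The purpose of the present paper is to prove that theorem by
elementary means. Circle bundles had been treated earlier by Ammann and B\"ar
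\cite{AB}, and Roos later gave an explicit description of the limit operator
for spinors \cite{Roos}.

Throughout, $M$ is a closed connected oriented Riemannian manifold of
dimension $n>0$. Either $G=\SO(n)$ and $P$ is the oriented orthonormal frame
bundle of $M$, or $G=\Spin(n)$ and $P$ is a spin structure. We fix a
$G$-Clifford module $V$. This is a finite-dimensional unitary representation
of $G$, with an equivariant linear map $\gamma:\R^n\to\End(V)$ whose values
are self-adjoint and satisfy $\gamma(v)^2=|v|^2$. On $E^M=P\times_G V$ we have
the Levi-Civita connection $\nabla$ and the formally self-adjoint elliptic
operator $D^M=-i\sum_a\gamma^a\nabla_{e_a}$. Spectra are always counted with
multiplicity.

Recall that an infranilmanifold $Z$ carries a canonical flat connection (see
Section \ref{sect2}). Its group of affine diffeomorphisms is denoted by
$\Aff(Z)$.

\begin{definition} \label{def1}
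A Riemannian submersion $\pi:M\to B$ is a Riemannian affine fiber bundle if
\begin{itemize}
\item it is a fiber bundle with infranil fiber $Z$ and structure group
$\Aff(Z)$,
\item horizontal transport between fibers is affine, and
\item the metric on each fiber $Z_b$ is parallel for the flat connection.
\end{itemize}
\end{definition}

For such a bundle, $TM|_{Z_b}$ is the sum of the flat bundle $TZ_b$ and the
trivial bundle with fiber $T_bB$. This induces a flat connection on
$E^M|_{Z_b}$. Its parallel sections form the fiber over $b$ of a vector bundle
$E^B$. We will see that $D^M$ preserves the subspace $C^\infty(B;E^B)$ of
$C^\infty(M;E^M)$, and we call the restriction $D^B$. Write $\diam(Z)$ for the
largest intrinsic diameter of a fiber, $R^M$ for the curvature tensor of $M$,
$\Pi$ for the second fundamental form of the fibers and $T$ for the curvature
of the horizontal distribution. Put
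\begin{equation} \label{1.1}
\kappa=\|R^M\|_\infty+\|\Pi\|_\infty^2+\|T\|_\infty^2 .
\end{equation}

\begin{theorem}[Lott] \label{thm1}
There exist $A=A(n)>0$ and $C=C(n,V)>0$ such that for every Riemannian affine
fiber bundle, the spectra $\sigma(D^M)$ and $\sigma(D^B)$ coincide in
\begin{equation} \label{1.2}
\{\lambda\in\R \: : \: \lambda^2\le A\,\diam(Z)^{-2}-C\kappa\}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1]{Lott1}. The statement there also assumes that
$\|R^Z\|_\infty\diam(Z)^2$ is small, which our proof does not use.

We keep Lott's outline, which is to split off the fiberwise parallel sections
and apply the Bochner formula on the complement. The work lies in finding a
gap of order $\diam(Z)^{-2}$ on each fiber. In \cite{Lott1}, the operator $D^M$
is written in terms of the Bismut superconnection, and the gap is taken from
an estimate for the Dirac-type operator of the fiber. That estimate is referred
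to \cite[Proposition 2]{Lott2}. The latter rests in turn on a quoted bound for
the holonomy of $Z$ and on eigenvalue estimates under a lower Ricci curvature
bound (see \cite{Berard}).

Here the gap comes directly from nilpotency. Given a positive Laplace
eigenvalue on a nilmanifold, we find an eigenfunction $f$ and an iterated
commutator $z$, of length at most a constant times the diameter, such that
\[
f(xz)=-f(x).
\]
The fundamental theorem of calculus then bounds the eigenvalue from below.
We use no superconnection, no Dirac-type operator on the fiber and no
comparison geometry. We prove the holonomy bound by taking traces. No
eigenvalue estimate is quoted.

Several ingredients are borrowed. The passage to a nilmanifold cover, the
averaging projection and the use of scalar curvature to control structure
constants appear in \cite{Lott2}. Short generators and their commutators go
back to Gromov \cite{Gromov}, and the translation inequality (\ref{2.3}) is
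standard in analysis on groups \cite{SC}. Multilinearity of commutators has
been used to estimate diameters and spectral gaps of finite nilpotent groups
\cite{BT,EP,HHS}. Poincar\'e inequalities on a nilpotent Lie group which are
uniform in the left-invariant metric were obtained by Eldredge, Gordina and
Saloff-Coste, by way of volume doubling \cite{EGS}. Thus the point of
Proposition \ref{prop1} below is its direct proof.

We also recover the two companion results \cite[Theorems 2 and 6]{Lott1}. The
first concerns an arbitrary collapse to a smooth limit. Given $K,\epsilon>0$,
say that a collection of real numbers \emph{$\epsilon$-embeds} in another if
there is an injection of the first into the second, multiplicities included,
which changes $\sinh^{-1}(\lambda/\sqrt{2K})$ by at most $\epsilon$.

\begin{theorem}[Lott] \label{thm2}
Fix $n$, $V$, numbers $K,\epsilon>0$ and a closed connected Riemannian manifold
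$B$. There exist $A_1,A_1',C_1>0$ with the following property. If
$\|R^M\|_\infty\le K$ and $d=d_{GH}(M,B)\le A_1'$, then there is a first-order
operator $D^B$, acting on a Clifford module over $B$, such that the part of
either of $\sigma(D^M)$ and $\sigma(D^B)$ which lies in
$\{\lambda^2\le A_1d^{-2}-C_1\}$ $\epsilon$-embeds in the other spectrum.
\end{theorem}

The second allows a singular base. Let $\fY_1,\ldots,\fY_n$ be the standard
horizontal vector fields on $P$. Sections of $E^M$ are the elements of
$(C^\infty(P)\otimes V)^G$, on which $D^M$ acts by $-i\sum_j\gamma^j\fY_j$.
Fix an invariant inner product on the Lie algebra of $G$. Give $P$ the metric
in which the $\fY_j$, together with the vertical fields generated by an
orthonormal basis of that Lie algebra, are orthonormal. As in
\cite[Section 4]{Lott1}, suppose that $P\to\check X$ is a $G$-equivariant
Riemannian affine fiber bundle whose fiber $\check Z$ is a nilmanifold, and
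that the $\fY_j$ project to $\check X$. Put $X=\check X/G$, and let $D^X$ be
the restriction of $D^M$ to $(C^\infty(\check X)\otimes V)^G$.

\begin{theorem} \label{thm3}
There exist $A=A(n)>0$ and $C=C(n,V)>0$ such that $\sigma(D^M)$ and
$\sigma(D^X)$ coincide in
\begin{equation} \label{1.3}
\{\lambda\in\R \: : \:
\lambda^2\le A\,\diam(\check Z)^{-2}-C(1+\|R^M\|_\infty)\}.
\end{equation}
\end{theorem}

This sharpens \cite[Theorem 6]{Lott1}. There the fibers are assumed to be
almost flat, and the error term also contains their second fundamental form
and the curvature of the horizontal distribution of $P\to\check X$.

The fiber estimate is proved in Section \ref{sect2}, Theorems \ref{thm1} and
\ref{thm2} in Section \ref{sect3}, and Theorem \ref{thm3} in Section
\ref{sect4}. We do not revisit the remaining results of \cite{Lott1}.

\section{Nilmanifolds and Infranilmanifolds} \label{sect2}

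Let $N$ be a connected simply-connected nilpotent Lie group of dimension
$m\ge1$, with Lie algebra $\fn$ and a left-invariant metric. Write $|g|$ for
the distance from $e$ to $g$. Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. Let
$N_1=N$, $N_{k+1}=[N,N_k]$ be the lower central series, so that
$N_{m+1}=\{e\}$. Let $\Lambda\subset N$ be a lattice, i.e.\ a discrete
cocompact subgroup. We use three textbook facts; see
\cite[Section 5.2]{Robinson} and \cite[Chapter II]{Raghunathan}.
\begin{enumerate}
\item[(a)] Modulo $N_{k+1}$, the commutator
$[g_1,\ldots,g_k]=[g_1,[g_2,\ldots,g_k]]$ is a homomorphism in each variable,
and its values generate $N_k/N_{k+1}$. Here $[g_1]=g_1$.
\item[(b)] $N$ is unimodular. Hence right translations preserve the Riemannian
measure of $\Lambda\backslash N$.
\item[(c)] The additive group generated by $\log\Lambda$ is a lattice in the
vector space $\fn$.
\end{enumerate}
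Norms $\|\cdot\|$ without a subscript are $L^2$-norms.

\begin{proposition} \label{prop1}
If $f$ is a smooth function of mean zero on $Y=\Lambda\backslash N$ then
\begin{equation} \label{2.1}
\|f\|\le 2^{m+2}\,\diam(Y)\,\|df\|.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=\diam(Y)$. Let $W$ be the complex eigenspace of a positive
eigenvalue $\mu$ of the Laplacian on $Y$. Since $\|df\|^2=\mu\|f\|^2$ on $W$,
it is enough to prove (\ref{2.1}) for one nonzero $f$ in each such $W$. We
regard the elements of $W$ as functions on $N$.

Let $k\ge0$ be the least integer for which the space $W'$ of
right-$N_{k+1}$-invariant elements of $W$ is nonzero. Then $k\le m$, and
$k\ge1$ because $\mu>0$. Since $N_k$ is central modulo $N_{k+1}$, we have
$f(xz)=f(zx)$ for $f\in W'$ and $z\in N_k$. Left translations are isometries of
$N$, so right translation by $z$ preserves $W'$. Thus the abelian group
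$N_k/N_{k+1}$ acts unitarily on the finite-dimensional space $W'$. Choose a
joint eigenvector $f$, so that
\begin{equation} \label{2.2}
f(zx)=f(xz)=\chi(z)f(x)\qquad(x\in N,\ z\in N_k).
\end{equation}
The continuous character $\chi:N_k\to S^1$ is trivial on $N_{k+1}$ and on
$\Lambda\cap N_k$. By the minimality of $k$, it is not trivial on $N_k$.

We look for a short $z$ with $\chi(z)=-1$. The ball
$S=\{g:|g|\le3\delta\}$ generates $N$, as $N$ is connected. Also,
$S\cap\Lambda$ generates $\Lambda$. To see this, cut a path from $e$ to
$h\in\Lambda$ into pieces of length at most $\delta$, and move each division
point to a point of $\Lambda$ at distance at most $\delta$.

By (a), the function
\[
\Phi(g_1,\ldots,g_k)=\chi([g_1,\ldots,g_k])
\]
is a character in each variable and is not identically $1$. Hence there are
$g_1,\ldots,g_k\in S$ with $\Phi(g_1,\ldots,g_k)\ne1$. Choose such a tuple with
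as many entries in $\Lambda$ as possible. Some entry $g_j$ is not in $\Lambda$,
since $\chi$ is trivial on $\Lambda\cap N_k$. Varying this entry alone gives a
nontrivial character $\psi:N\to S^1$. By maximality, $\psi$ is trivial on
$S\cap\Lambda$, and therefore on $\Lambda$. As $N$ is connected, $\psi$ is
onto. As $\psi$ descends to $Y$, it takes the value $-1$ at some $g$ with
$|g|\le\delta$. Replace $g_j$ by $g$ and put $z=[g_1,\ldots,g_k]$. This is a
word of length $3\cdot2^{k-1}-2$ in elements of $S$, so
\[
\chi(z)=-1,\qquad |z|\le 2^{m+3}\delta .
\]

Let $z(t)$ be a unit-speed minimizing path from $e$ to $z$. For each $x\in N$,
the path $xz(t)$ also has unit speed. By Minkowski's inequality and (b),
\begin{equation} \label{2.3}
\|f(\cdot\,z)-f\|\le\int_0^{|z|}\big\|\,|df|(\cdot\,z(t))\,\big\|\,dt
=|z|\,\|df\|.
\end{equation}
The left-hand side equals $2\|f\|$, which gives (\ref{2.1}).
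\end{proof}

Give $N$ the flat connection for which left-invariant vector fields are
parallel. Its affine group is $N\rtimes\Aut(N)$, with $N$ acting by left
translations. An infranilmanifold is a quotient $Z=\Gamma\backslash N$, where
$\Gamma$ is a discrete group of affine maps which acts freely and cocompactly,
and whose image $F$ in $\Aut(N)$ is finite. Then
$\widehat\Gamma=\Gamma\cap N$ is a lattice in $N$, of index $|F|$ in $\Gamma$.
We give $Z$ a parallel metric, i.e.\ one which lifts to a left-invariant
metric on $N$.

Let $\rho:\Gamma\to G$ be a homomorphism with $|\rho(\widehat\Gamma)|\le2$.
Put $\Lambda=\widehat\Gamma\cap\Ker(\rho)$ and $Y=\Lambda\backslash N$. Then
$Y\to Z$ is a normal Riemannian covering of degree $q\le2|F|$. A section of
the flat bundle $\Gamma\backslash(N\times V)$ is a $\rho$-equivariant map
$u:N\to V$, and descends to $Y$. Let $\bar u$ be its mean over $Y$. Since
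$\Gamma$ acts isometrically on $Y$, the vector $\bar u$ is fixed by
$\rho(\Gamma)$. Hence $u\mapsto\bar u$ is the orthogonal projection onto the
parallel sections.

\begin{proposition} \label{prop2}
There is an $a=a(m)>0$ such that if $u$ is smooth and $\bar u=0$ then
\begin{equation} \label{2.4}
a\,\diam(Z)^{-2}\int_Z|u|^2\le\int_Z|du|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The connected manifold $Y$ is covered by $q$ closed balls of radius
$\diam(Z)$, so $\diam(Y)\le2q\diam(Z)\le4|F|\diam(Z)$. By Proposition
\ref{prop1}, applied to the components of $u$, it remains to bound $|F|$ in
terms of $m$. Such a bound is classical, and can be seen as follows.

An element $x\mapsto g\,\alpha(x)$ of $\Gamma$ acts on $\widehat\Gamma$ by
conjugation, and hence on $\log\widehat\Gamma$ by $\Ad(g)\alpha$. By (c), this
linear map has integer trace. As $\Ad(g)$ is the identity on the successive
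quotients of the lower central series of $\fn$, we have
$\Tr(\alpha)=\Tr(\Ad(g)\alpha)\in\mathbb Z$. Now $F$ acts faithfully and
orthogonally on $\fn$. For distinct $\alpha,\beta\in F$, the squared
Hilbert--Schmidt distance
\[
|\alpha-\beta|^2=2m-2\Tr(\alpha^{-1}\beta)
\]
is therefore a positive integer. So $F$ is a $1$-separated subset of the sphere
of radius $\sqrt m$ in $\R^{m^2}$, and its order is bounded in terms of $m$.
\end{proof}

\section{The Case of a Smooth Base} \label{sect3}

From now on, $\const$ denotes a positive constant which depends only on $n$
and $V$.

\begin{proof}[Proof of Theorem \ref{thm1}]
If $Z$ is a point then $D^B=D^M$, so assume that $m=\dim(Z)\ge1$.

\smallskip\noindent
\emph{An invariant frame.}
Choose an affine trivialization over a small ball $U\subset B$, and lift to the
cover $U\times N$ of $\pi^{-1}(U)$. Horizontal transport along a path in $U$ is
a family of affine maps $x\mapsto\alpha_t(x)g_t$ of $N$, with
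$\alpha_t\in\Aut(N)$. These maps commute with the deck group $\Gamma$. Hence
$\alpha_t$ fixes $\widehat\Gamma$ pointwise, and is the identity by (c). Thus
horizontal transport is by right translations. It follows that the left action
of $N$ preserves the horizontal distribution, and so it preserves the metric
of $U\times N$.

Choose an oriented $N$-invariant orthonormal frame $e_1,\ldots,e_n$ on
$U\times N$, in which $e_1,\ldots,e_m$ are vertical and the other vectors are
horizontal lifts from $U$. Lift the frame to the $G$-structure. A section
$\eta$ of $E^M$ then becomes a function $u:U\times N\to V$, and
\begin{equation} \label{3.1}
\nabla_{e_r}u=e_ru+\omega_ru .
\end{equation}
Here $\omega_r\in\End(V)$ is the image of the skew-symmetric matrix with
entries $\langle\nabla_{e_r}e_s,e_t\rangle$. By invariance, $\omega_r$ depends
only on $b\in U$.

The sections of $E^B$ are those for which $u$ depends only on $b$. By
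(\ref{3.1}), they are preserved by $D^M$.

\smallskip\noindent
\emph{Splitting the spectrum.}
The function $u(b,\cdot)$ is equivariant for the holonomy $\rho_b:\Gamma\to G$
of the flat connection. As $\widehat\Gamma$ preserves the frame,
$\rho_b(\widehat\Gamma)$ lies in the kernel of $G\to\SO(n)$, which has order
at most $2$. By continuity, $\rho_b|_{\widehat\Gamma}$ is independent of $b$.
So we are in the setting of Proposition \ref{prop2}, and neither $Y$ nor its
normalized measure depends on $b\in U$. Fiberwise orthogonal projection onto
the parallel sections is given by $u\mapsto\bar u$. It therefore defines an
$L^2$-orthogonal projection $\cP$ of $C^\infty(M;E^M)$ onto $C^\infty(B;E^B)$.

We have shown that $D^M\cP=\cP D^M\cP$. Taking formal adjoints gives
$\cP D^M=D^M\cP$. Hence there is an orthonormal basis of smooth eigensections
of $D^M$, each of which lies in the image or the kernel of $\cP$. Those in the
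image form an eigenbasis for $D^B$. It remains to show that if $\eta\ne0$,
$D^M\eta=\lambda\eta$ and $\cP\eta=0$, then $\lambda$ is not in (\ref{1.2}).

\smallskip\noindent
\emph{The estimate.}
Let $j,k,l$ be vertical indices and let $s,t$ be horizontal indices. We claim
that
\begin{equation} \label{3.2}
|\omega_j|^2\le\const\kappa .
\end{equation}
The entries $\langle\nabla_{e_j}e_k,e_s\rangle$ are components of $\Pi$. By the
Koszul formula,
$\langle\nabla_{e_j}e_s,e_t\rangle=-\frac12\langle[e_s,e_t],e_j\rangle$, which
is controlled by $T$. By the same formula,
$\langle\nabla_{e_j}e_k,e_l\rangle$ is controlled by the brackets of the
vertical frame vectors. The scalar curvature of a left-invariant metric on a
nilpotent group is $-\frac14\sum_{k,l}|[e_k,e_l]|^2$ \cite[7.39]{Besse}. By the
Gauss equation, its absolute value is at most
$\const(\|R^M\|_\infty+\|\Pi\|_\infty^2)$. This proves (\ref{3.2}).

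By (\ref{3.1}) and (\ref{3.2}), we have
$\sum_{j=1}^m|e_ju|^2\le2|\nabla\eta|^2+\const\kappa\,|\eta|^2$ pointwise.
Apply Proposition \ref{prop2} on each fiber and integrate over $B$. The result
is
\begin{equation} \label{3.3}
a\,\diam(Z)^{-2}\|\eta\|^2\le2\|\nabla\eta\|^2+\const\kappa\,\|\eta\|^2 .
\end{equation}
The Bochner formula \cite[Theorem II.8.2]{LM} says that
$(D^M)^2-\nabla^*\nabla$ is an endomorphism which depends linearly on $R^M$.
So for every smooth section $\eta$,
\begin{equation} \label{3.4}
\|\nabla\eta\|^2\le\|D^M\eta\|^2+\const\|R^M\|_\infty\|\eta\|^2 .
\end{equation}
From (\ref{3.3}) and (\ref{3.4}), we get
$\lambda^2\ge\frac a2\diam(Z)^{-2}-C\kappa$ with $C=C(n,V)$. The theorem
follows, with $A=\frac14\min_{1\le m\le n}a(m)$.
\end{proof}

For Theorem \ref{thm2} we need the same geometric input as \cite{Lott1}. It is
due to Cheeger, Fukaya and Gromov
\cite[Theorems 1.12 and 2.6, Propositions 3.6 and 4.9]{CFG}, the bound on $T$
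coming from O'Neill's formula; compare \cite[Section 2]{Roos}.

\begin{quote}
Given $B$, $n$, $K$ and $\tau\in(0,\frac12)$, there are $A_1',L>0$ as follows.
If $(M,g)$ has $\|R^M\|_\infty\le K$ and $d=d_{GH}(M,B)\le A_1'$, then there is
a metric $g'$ which makes $M$ a Riemannian affine fiber bundle over $B$, with
a perturbed metric on $B$. It satisfies $|g'-g|_g+|\nabla^g g'|_g\le\tau$, and
this bundle has $\diam(Z)\le Ld$ and $\kappa\le L$.
\end{quote}

We compare the two Dirac-type operators along a straight line, as Nowaczyk does
in \cite{Nowaczyk}. This avoids the paths of metrics with bounded curvature
which are used in \cite{Lott1}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $D^B$ be the operator on the base determined by $g'$. Identify the
$G$-structures of $g$ and $g'$ by means of the positive square root of
$g^{-1}g'$, as in \cite{BG}. Identify the $L^2$-spaces by means of the square
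root of the ratio of the volume forms. The Dirac-type operator of $g'$ then
becomes $D^M+Q$, with $Q$ symmetric. The local formulas involve only $g$, $g'$
and their first derivatives, so $|Q\eta|\le\const\tau(|\nabla\eta|+|\eta|)$.

Put $D_t=D^M+tQ$ and $\nu_t(\eta)=(\|D_t\eta\|^2+2K\|\eta\|^2)^{1/2}$, for
$t\in[0,1]$. We may assume that $\epsilon\le1$. By (\ref{3.4}), we can choose
$\tau=\tau(n,V,K,\epsilon)$ so that $\|Q\eta\|\le\frac\epsilon2\nu_0(\eta)$.
Then $\nu_0\le\nu_t+\frac12\nu_0$, and hence
$\|Q\eta\|\le\epsilon\,\nu_t(\eta)$.

By the Kato--Rellich theorem, each $D_t$ is self-adjoint on $H^1(M;E^M)$, and
so has compact resolvent. For such a family, analytic in $t$ with fixed domain,
all eigenvalues $\lambda_j(t)$ and an orthonormal eigenbasis $\eta_j(t)$ can be
chosen analytically in $t$ \cite[Theorem VII.3.9]{Kato}. We have
\begin{equation} \label{3.5}
|\lambda_j'|=|\langle Q\eta_j,\eta_j\rangle|
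\le\epsilon\,(\lambda_j^2+2K)^{1/2}.
\end{equation}
So between $t=0$ and $t=1$, the number $\sinh^{-1}(\lambda_j/\sqrt{2K})$
changes by at most $\epsilon$, and $\lambda_j^2+2K$ changes by a factor of at
most $e^2$.

Since $\sigma(D^B)\subset\sigma(D_1)$, all of $\sigma(D^B)$ $\epsilon$-embeds
in $\sigma(D^M)$. For the other direction, take $A$ and $C$ from Theorem
\ref{thm1}, and put $A_1=A(eL)^{-2}$ and $C_1=CL+2K$. If
$\lambda_j(0)^2\le A_1d^{-2}-C_1$ then $\lambda_j(1)^2\le A(Ld)^{-2}-CL$. In
this range $\sigma(D_1)$ and $\sigma(D^B)$ coincide, by Theorem \ref{thm1}.
\end{proof}

\section{The Case of a Singular Base} \label{sect4}

Since Proposition \ref{prop1} involves no curvature, it can be applied directly
to the fibers of $P\to\check X$.

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $\dim(\check Z)\ge1$. Let $\cP$ be averaging over the fibers
of $P\to\check X$. This is an orthogonal projection on $C^\infty(P)\otimes V$.
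It commutes with $G$, which acts by isometries that permute the fibers. Thus it
projects $C^\infty(M;E^M)$ onto $(C^\infty(\check X)\otimes V)^G$. The latter
space is preserved by $D^M$, because the $\fY_j$ are projectable. As in Section
\ref{sect3}, it follows that $\cP$ commutes with $D^M$, and we need only
consider $u\ne0$ with $D^Mu=\lambda u$ and $\cP u=0$.

Proposition \ref{prop1}, applied on each fiber and integrated over $\check X$,
gives
\begin{equation} \label{4.1}
4^{-\dim(P)-2}\,\diam(\check Z)^{-2}\,\|u\|^2\le\|du\|^2 .
\end{equation}
The derivatives $\fY_ju$ are the components of the covariant derivative of $u$.
By equivariance, the derivatives of $u$ along the $G$-orbits are bounded by
$\const|u|$. Hence (\ref{3.4}) gives
\begin{equation} \label{4.2}
\|du\|^2\le\big(\lambda^2+C(1+\|R^M\|_\infty)\big)\|u\|^2
\end{equation}
with $C=C(n,V)$. Put $A=4^{-\dim(P)-3}$, which depends only on $n$. By
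(\ref{4.1}) and (\ref{4.2}), $\lambda$ is not in (\ref{1.3}).
\end{proof}

\end{document}
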